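\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\te}{\tilde{\varepsilon}}

\title{A Short Proof of Asymptotic Minimaxity\\ for Prediction in Infinite Sequence Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two principal theorems of Yano and Komaki on Kullback--Leibler prediction in the Gaussian sequence model.
First, we bound the minimax risk from below by an exponential moment of the risk of one Bayesian predictive distribution.
The bound follows from Jensen's inequality, and it is useful even when most of the prior mass lies outside the parameter space.
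Second, we deduce that a Gaussian prior gives an asymptotically minimax predictive distribution on every ellipsoid.
Both side conditions of the original theorem are removed, and the error is explicit.
Finally, we obtain the oracle inequality for Stein's prior from a chi-square calculation and recover adaptivity over Sobolev ellipsoids.
\end{abstract}

\section{Introduction}

We study the prediction of one Gaussian sequence from another with the same mean. Let
\[
X_i=\theta_i+\varepsilon W_i,\qquad Y_i=\theta_i+\te\,\widetilde W_i\qquad(i\in\mathbb N),
\]
where $\theta\in l_2$ is unknown, $\varepsilon,\te>0$ are known, and all the $W_i$ and $\widetilde W_i$ are independent standard normal variables.
Write $P_\theta$ and $Q_\theta$ for the laws of $X$ and $Y$.
A predictive distribution is a Markov kernel $x\mapsto\Qh(\cdot\,;x)$ from $\R^\infty$ to $\R^\infty$. Its risk is
\[
R(\theta,\Qh):=\int \mathrm{KL}\bigl(Q_\theta\,\|\,\Qh(\cdot\,;x)\bigr)\,P_\theta(\mathrm dx),
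\]
where $\mathrm{KL}$ is the Kullback--Leibler divergence.
Given $B>0$ and $0<a_1\le a_2\le\cdots\to\infty$, we put
\[
\Theta:=\Bigl\{\theta\in l_2:\sum_i a_i^2\theta_i^2\le B\Bigr\},
\qquad
M:=\inf_{\Qh}\sup_{\theta\in\Theta}R(\theta,\Qh).
\]

Yano and Komaki \cite{YK} proved two theorems about this problem.
Their Theorem 3.1 is a predictive version of Pinsker's theorem \cite{Pinsker}.
It says that a Gaussian prior with explicit variances $t_i^*$ attains $(1+o(1))M$ as $\varepsilon\to0$, provided that
\begin{equation}\label{eq:side}
1/\te=O(1/\varepsilon)
\qquad\text{and}\qquad
\log(1/\varepsilon^2)\sum_{i\le 1/\varepsilon^2}a_i^4(t_i^*)^2\to0 .
\end{equation}
Their Theorem 4.1 says that a product of Stein's priors attains $(1+o(1))M$ on all Sobolev ellipsoids simultaneously when $\te/\varepsilon$ is constant.

The difficult step is the lower bound on $M$.
In \cite{YK} it is reduced to a finite-dimensional theorem of Xu and Liang \cite{XL}, who extend the method of Belitser and Levit \cite{BL}.
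That method compares $M$ with the Bayes risk of a Gaussian prior and must control the contribution of parameters outside $\Theta$.
Xu and Liang use a complete class theorem and a tail bound that makes the prior mass outside $\Theta$ polynomially small.
The logarithm in (\ref{eq:side}) comes from this tail bound.
For estimation, a recent nonasymptotic treatment of the classical argument is given by Allard \cite{Allard}.

We use instead the inequality
\begin{equation}\label{eq:intro}
M\ \ge\ \log\int_\Theta \exp\{R(\theta,Q_G)\}\,G(\mathrm d\theta),
\end{equation}
where $Q_G$ is the Bayesian predictive distribution based on a Gaussian prior $G$.
Parameters outside $\Theta$ do not appear in it.
The price for leaving them out is essentially $\log\{1/G(\Theta)\}$, which is so small that Markov's inequality is enough to bound $G(\Theta)$.
The idea behind (\ref{eq:intro}) comes from universal coding: no code improves much on a Bayes mixture, except on a set of small prior probability.
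See Merhav and Feder \cite{MF}, who extend a theorem of Rissanen \cite{Rissanen}, and Feder and Merhav \cite{FM} for general priors.
Our contribution is to apply this idea conditionally on $X$ and to show that it gives the exact constant on ellipsoids, with neither condition in (\ref{eq:side}).
The details are in Section \ref{sec:minimax}.

The proof of adaptivity in \cite{YK} also needs an oracle inequality for Stein's prior.
It is derived there from an integral identity of Brown, George and Xu \cite{BGX}, a domination theorem of Kubokawa \cite{Kubokawa}, and a risk bound for the James--Stein estimator.
In Section \ref{sec:adaptive} we prove a slightly stronger inequality directly and deduce adaptivity.

Section \ref{sec:risk} records the risk formula used in both parts, and Section \ref{sec:conclusion} concludes.
Three routine calculations are carried out in the appendices.
No result of the papers cited above is assumed in the proofs of the two theorems.
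The only facts about $\mathrm{KL}$ that we take for granted are that it is nonnegative, that it is additive over countable products, and that it does not increase under measurable maps.

\section{Risk of Bayesian predictive distributions}\label{sec:risk}

In this section, we express the relevant risks through one concave function. Put
\[
v:=\varepsilon^2,\qquad w:=\te^2,\qquad u:=(1/v+1/w)^{-1},
\]
and, for $t\ge0$,
\begin{equation}\label{eq:psi}
\psi(t):=\frac12\log\frac{1+t/u}{1+t/v}=\frac12\log\Bigl(1+\frac vw\cdot\frac{t}{v+t}\Bigr).
\end{equation}
The derivative $\psi'(t)=\frac12\{(u+t)^{-1}-(v+t)^{-1}\}$ decreases strictly from $1/(2w)$ to $0$.
Thus $\psi$ is increasing and concave with $\psi(0)=0$, and
\begin{equation}\label{eq:props}
\psi(t)\le\tfrac12\log(v/u),\qquad
t\psi'(t)\le\min\{\tfrac12,\psi(t)\},\qquad
\psi(ct)\ge c\,\psi(t)\quad(0\le c\le1).
\end{equation}

We identify $\R^d$ with the sequences that vanish after the $d$-th coordinate.
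We write $x^{(d)}$ for the first $d$ coordinates of $x$, and $g_s$ for the density of $\mathcal N(0,sI_d)$.
Let $\Pi$ be a possibly improper prior on $\R^d$ whose marginal densities $m_s(z):=\int g_s(z-\theta)\,\Pi(\mathrm d\theta)$, $s>0$, are positive and finite.
The Bayesian predictive distribution $Q_\Pi(\cdot\,;x)$ gives the first $d$ coordinates the density
\begin{equation}\label{eq:bayes}
q_\Pi(y\mid x):=\int g_w(y^{(d)}-\theta)\,\Pi(\mathrm d\theta\mid x),
\qquad
\Pi(\mathrm d\theta\mid x):=\frac{g_v(x^{(d)}-\theta)}{m_v(x^{(d)})}\,\Pi(\mathrm d\theta),
\end{equation}
and makes the remaining coordinates independent $\mathcal N(0,w)$ variables.
For a finitely supported sequence $t$ of nonnegative numbers, let $G_t:=\otimes_i\mathcal N(0,t_i)$.

The first formula below is that of George, Liang and Xu \cite{GLX}, with a term added for the tail. The second is the Gaussian case, as in \cite{XL,YK}.
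We prove both in Appendix \ref{app:A}.

\begin{lem}\label{lem:risk}
Let $\theta\in l_2$ and $Z\sim\mathcal N(0,I_d)$. If the two expectations are finite, then
\begin{equation}\label{eq:risk}
R(\theta,Q_\Pi)=\frac d2\log\frac vu+\E\log m_v(\theta^{(d)}+\sqrt v Z)-\E\log m_u(\theta^{(d)}+\sqrt u Z)+\sum_{i>d}\frac{\theta_i^2}{2w}.
\end{equation}
In particular, the risk for a Gaussian prior is a sum of tangent lines of $\psi$:
\begin{equation}\label{eq:tangent}
R(\theta,Q_{G_t})=\sum_{i}\bigl\{\psi(t_i)+\psi'(t_i)(\theta_i^2-t_i)\bigr\}.
\end{equation}
\end{lem}

\section{Asymptotic minimaxity of the Gaussian prior}\label{sec:minimax}

In this section, the ellipsoid is known. We state the theorem, prove it, and then give two examples.

\subsection{Principal theorem of Section \ref{sec:minimax}}

Define
\begin{equation}\label{eq:tstar}
t_i^*:=\frac12\left[(v-u)\sqrt{1+\frac{2}{\lambda a_i^2(v-u)}}-(v+u)\right]_+ ,
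\end{equation}
where $\lambda>0$ is chosen so that $\sum_i a_i^2t_i^*=B$.
These are the variances $(\tau_i^*(\varepsilon,\te))^2$ of \cite{YK}.
Let $T$ be the last index with $t_i^*>0$, and put
\[
L:=\sum_{i=1}^{T}\psi(t_i^*),
\qquad
N:=\max\Bigl\{n\ge0:\ \varepsilon^2\sum_{i\le n}a_i^2\le B\Bigr\}.
\]
The number $N$ does not depend on $\te$, and $N\to\infty$ as $\varepsilon\to0$.

\begin{thm}\label{thm:minimax}
For all $\varepsilon,\te>0$ such that $N\ge1$,
\[
(1-7N^{-1/4})\,L\ \le\ M\ \le\ \sup_{\theta\in\Theta}R(\theta,Q_{G_{t^*}})\ =\ L .
\]
Hence, as $\varepsilon\to0$ with $\te$ depending on $\varepsilon$ in any way, $M/L\to1$ and $Q_{G_{t^*}}$ is asymptotically minimax.
\end{thm}

This is Theorem 3.1 of \cite{YK} without the assumptions (\ref{eq:side}).

\subsection{Proof of the principal theorem of Section \ref{sec:minimax}}

We use four lemmas.
The first is the Lagrange multiplier calculation of \cite{XL,YK}, and it gives the upper bound. Its proof is in Appendix \ref{app:A}.

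\begin{lem}\label{lem:upper}
The number $\lambda$ exists and is unique, $1\le T<\infty$, and
\begin{equation}\label{eq:var}
\sup_{\theta\in\Theta}R(\theta,Q_{G_{t^*}})=L=\max\Bigl\{\sum_i\psi(s_i):\ s_i\ge0,\ \sum_i a_i^2s_i\le B\Bigr\}.
\end{equation}
\end{lem}

The second lemma is inequality (\ref{eq:intro}).

\begin{lem}\label{lem:exp}
For every prior $G=G_t$ with $t$ finitely supported,
\[
\int_\Theta\exp\{R(\theta,Q_G)\}\,G(\mathrm d\theta)\le e^{M}.
\]
\end{lem}

\begin{proof}
Choose $d$ so that $G$ is a prior on $\R^d$. For $\theta\in\R^d$, let
\[
f_\theta(x,y):=\frac{g_w(y^{(d)}-\theta)}{q_G(y\mid x)} .
\]
Then $R(\theta,Q_G)=\E_\theta\log f_\theta(X,Y)$. Moreover, (\ref{eq:bayes}) says that
\begin{equation}\label{eq:one}
\int f_\theta(x,y)\,G(\mathrm d\theta\mid x)=1\qquad\text{for all }x,y.
\end{equation}

Let $\Qh$ have maximum risk $m<\infty$ on $\Theta$, and let $\theta\in\Theta\cap\R^d$.
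For $P_\theta$-almost every $x$, the density $D_x:=\mathrm dQ_\theta/\mathrm d\Qh(\cdot\,;x)$ exists.
Applying Jensen's inequality first in $y$ and then in $x$, we get
\begin{align*}
\exp\{R(\theta,Q_G)-m\}
&\le\exp\iint\log\frac{f_\theta(x,y)}{D_x(y)}\,Q_\theta(\mathrm dy)\,P_\theta(\mathrm dx)\\
&\le\iint f_\theta(x,y)\,\Qh(\mathrm dy;x)\,P_\theta(\mathrm dx).
\end{align*}
The last expression is defined and nonnegative for all $\theta\in\R^d$.
Integrate it against $G$, taking the integral over $\theta$ given $x$ first. By (\ref{eq:one}), the result is $1$.
Thus $\int_\Theta\exp\{R(\theta,Q_G)\}\,G(\mathrm d\theta)\le e^m$, and it remains to take the infimum over $\Qh$.
\end{proof}

The third lemma applies this inequality to a slightly contracted version of $G_{t^*}$. The contraction is the usual one in proofs of Pinsker's theorem.

\begin{lem}\label{lem:additive}
For all $\varepsilon,\te>0$, we have $M\ge L-3L^{2/3}$.
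\end{lem}

\begin{proof}
Since $M\ge0$, we may assume $L>1$.
Put $\delta:=L^{-1/3}$ and $t:=(1-\delta)t^*$, and draw $\theta$ from $G:=G_t$.
The mean of $\sum_i a_i^2\theta_i^2$ is $(1-\delta)B$, so $G(\Theta)\ge\delta$ by Markov's inequality.

By (\ref{eq:tangent}) and (\ref{eq:props}), the random variable $F:=R(\theta,Q_G)$ satisfies
\[
\E F=\sum_i\psi(t_i)\ge(1-\delta)L,
\qquad
\operatorname{Var}F=2\sum_i\{t_i\psi'(t_i)\}^2\le\sum_i\psi(t_i)\le L .
\]
Therefore $\E[(F-\E F)^2\mid\Theta]\le L/\delta$, and so $\E[F\mid\Theta]\ge(1-\delta)L-\sqrt{L/\delta}$.
Lemma \ref{lem:exp} and Jensen's inequality now give
\[
M\ge\log G(\Theta)+\log\E[e^F\mid\Theta]
\ge\log\delta+(1-\delta)L-\sqrt{L/\delta}
=L-2L^{2/3}-\tfrac13\log L .
\]
Finally, $\frac13\log L\le L^{2/3}$.
\end{proof}

Taking $s_1=\cdots=s_N=v$ and all other $s_i=0$ in (\ref{eq:var}) yields
\begin{equation}\label{eq:Llarge}
L\ge\frac N2\log\Bigl(1+\frac{v}{2w}\Bigr).
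\end{equation}
If $\te=O(\varepsilon)$, then $L\to\infty$, and $M/L\to1$ is already proved.
The fourth lemma covers larger $\te$ by predicting several future observations at once.
With $v$ fixed, we write $M(w)$ and $L(w)$ to show the dependence on $w$.

\begin{lem}\label{lem:copies}
For every integer $k\ge1$,
\[
M(w/k)\le kM(w)
\qquad\text{and}\qquad
L(w/k)\ge\frac{kL(w)}{1+(k-1)v/w}.
\]
\end{lem}

\begin{proof}
The average of $k$ independent draws from $Q_\theta$ has law $\otimes_i\mathcal N(\theta_i,w/k)$.
Given $\Qh$, predict it by the law of the average of $k$ independent draws from $\Qh(\cdot\,;x)$.
Taking $k$-fold products multiplies the divergence by $k$, and averaging does not increase it.
This proves the first inequality.

For $0\le z\le v/w$, we have $1+kz\le(1+z)\{1+(k-1)v/w\}$. Integrating $k/(1+kz)$ from $0$ gives
\[
\log(1+kz)\ge\frac{k\log(1+z)}{1+(k-1)v/w}\qquad(0\le z\le v/w).
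\]
The second inequality follows from (\ref{eq:psi}) and (\ref{eq:var}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Lemma \ref{lem:upper} gives the upper bound.
For the lower bound, put $\eta:=N^{-1/4}$. We may assume $\eta<1/7$.
Let $k:=\lceil\eta w/v\rceil$, so that $(k-1)v/w<\eta\le kv/w$.
By (\ref{eq:Llarge}),
\[
L(w/k)\ge\frac N2\log\Bigl(1+\frac\eta2\Bigr)\ge\frac{N\eta}{6}=\frac1{6\eta^{3}} .
\]
Since $3\cdot6^{1/3}<6$, Lemma \ref{lem:additive} gives $M(w/k)\ge(1-6\eta)L(w/k)$.
By Lemma \ref{lem:copies},
\[
M(w)\ge\frac{M(w/k)}{k}\ge\frac{1-6\eta}{1+\eta}\,L(w)\ge(1-7\eta)L(w).\qedhere
\]
\end{proof}

\subsection{Examples}

\subsubsection{Sobolev ellipsoids}

Let $a_i=i^\alpha$ with $\alpha>0$. Since $\sum_{i\le n}i^{2\alpha}\le n^{2\alpha+1}$,
\begin{equation}\label{eq:Nsob}
N\ge\bigl\lfloor(B/\varepsilon^2)^{1/(2\alpha+1)}\bigr\rfloor .
\end{equation}
Thus $M/L=1-O(\varepsilon^{1/(4\alpha+2)})$, uniformly in $\te$.

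\subsubsection{Exponential ellipsoids}

Let $a_i=e^{\alpha i}$ and $\te=\gamma\varepsilon$ with $\alpha,\gamma>0$.
Theorem \ref{thm:minimax} gives $M/L\to1$, although the second condition in (\ref{eq:side}) fails.
To see the failure, we use two facts from Appendix \ref{app:A}: $\lambda a_1^2=\psi'(t_1^*)$ and $2w\lambda a_T^2<1$.
As $t_1^*\le B/a_1^2$, the first shows that $\lambda$ is at least a constant times $\varepsilon^2$.
The second then gives $T=O(\log(1/\varepsilon))$.
On the other hand, $\sum_{i\le T}a_i^4(t_i^*)^2\ge B^2/T$ by the Cauchy--Schwarz inequality.

\begin{rem}
The theorem also contains Pinsker's lower bound for estimation.
For an estimator $\hat\theta$ with values in $l_2$, the plug-in distribution $Q_{\hat\theta}$ has risk $\E\|\hat\theta-\theta\|^2/(2w)$.
Moreover, $2w\psi(t)\to vt/(v+t)$ as $w\to\infty$.
Letting $w\to\infty$ in Theorem \ref{thm:minimax} and using (\ref{eq:var}), we obtain
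\[
\inf_{\hat\theta}\sup_{\theta\in\Theta}\E\|\hat\theta-\theta\|^2
\ge(1-7N^{-1/4})\sup_{\theta\in\Theta}\sum_i\frac{\varepsilon^2\theta_i^2}{\varepsilon^2+\theta_i^2}.
\]
The last supremum is the linear minimax risk of \cite{Pinsker}.
\end{rem}

\section{Adaptivity of the blockwise Stein prior}\label{sec:adaptive}

In this section, $a_i=i^\alpha$, and the predictive distribution may not depend on $\alpha$ or $B$.

\subsection{Principal theorem of Section \ref{sec:adaptive}}

We use the construction of \cite{YK}, which is based on the weakly geometric blocks of Cavalier and Tsybakov \cite{CT}.
For small $\varepsilon$, let
\[
d:=\lfloor1/\varepsilon^2\rfloor,\qquad \rho:=1/\log(1/\varepsilon),\qquad b_1:=\lceil1/\rho\rceil .
\]
Split $\{1,\dots,d\}$ into consecutive intervals $I_1,\dots,I_J$ of sizes $b_j=\lfloor b_1(1+\rho)^{j-1}\rfloor$, except that the last interval is cut off at $d$.
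Let $H$ be the prior on $\R^d$ with density
\[
\prod_{j:\,b_j>2}\|\theta_{I_j}\|^{2-b_j}.
\]

\begin{thm}\label{thm:adaptive}
Suppose that $1/\te=O(1/\varepsilon)$. Then, for all $\alpha>0$ and $B>0$,
\[
\sup_{\theta\in\Theta}R(\theta,Q_H)=\{1+O(1/\log(1/\varepsilon))\}\,M\qquad\text{as }\varepsilon\to0 .
\]
\end{thm}

The case $\te=\gamma\varepsilon$ is Theorem 4.1 of \cite{YK}.

\subsection{An oracle inequality for Stein's prior}

Let $b\ge3$, and let $S$ be the prior on $\R^b$ with density $\|\theta\|^{2-b}$. Its use in prediction goes back to Komaki \cite{Komaki}.
The second bound below is Lemma 4.2 of \cite{YK}.
The Poisson calculation in the proof is of the kind long used for the James--Stein estimator \cite{JS,CH}.

\begin{lem}\label{lem:oracle}
For every $\theta\in\R^b$,
\[
R(\theta,Q_S)\le\log\frac vu+(b-2)\,\psi\Bigl(\frac{\|\theta\|^2}{b-2}\Bigr)
\le\log\frac vu+b\,\psi\Bigl(\frac{\|\theta\|^2}{b}\Bigr).
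\]
\end{lem}

\begin{proof}
The density of $S$ is $C\int_0^\infty g_r(\theta)\,\mathrm dr$ for a constant $C$, so $m_s(z)=C\int_s^\infty g_r(z)\,\mathrm dr$.
The substitution $r\mapsto\|z\|^2/r$ gives
\[
m_s(z)=\|z\|^{2-b}\,\Phi(\|z\|^2/s),
\]
where $\Phi$ is the distribution function of $\chi^2_{b-2}$.

Let $V_\mu$ be noncentral chi-square with $b$ degrees of freedom and noncentrality $\mu$.
It has the law of $\chi^2_{b+2K}$, where $K$ is Poisson with mean $\mu/2$. In particular, it is stochastically increasing in $\mu$.
Put $\ell(\mu):=\E\log V_\mu$ and $\mu_s:=\|\theta\|^2/s$.
Since $\|\theta+\sqrt sZ\|^2$ has the law of $sV_{\mu_s}$, formula (\ref{eq:risk}) reads
\[
R(\theta,Q_S)=\log\frac vu+\frac{b-2}2\{\ell(\mu_u)-\ell(\mu_v)\}
-\bigl\{\E\log\Phi(V_{\mu_u})-\E\log\Phi(V_{\mu_v})\bigr\}.
\]
All these expectations are finite, because $|\log\Phi(y)|=O(1+|\log y|)$.
The last difference in braces is nonnegative, because $\mu_u\ge\mu_v$ and $\Phi$ is increasing.

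It remains to bound $\ell'$.
From $\E\log\chi^2_n=\log2+(\Gamma'/\Gamma)(n/2)$ we get $\E\log\chi^2_{n+2}-\E\log\chi^2_n=2/n$.
Differentiating the Poisson series term by term gives $\ell'(\mu)=\E[1/(b+2K)]$.
The identity $\mu\E f(K+1)=\E[2Kf(K)]$ then yields
\[
(b-2+\mu)\,\ell'(\mu)=\E\frac{b-2}{b+2K}+\E\frac{2K}{b-2+2K}\le1 .
\]
Hence
\[
\ell(\mu_u)-\ell(\mu_v)\le\log\frac{b-2+\mu_u}{b-2+\mu_v}=2\psi\Bigl(\frac{\|\theta\|^2}{b-2}\Bigr).
\]
This proves the first bound. The second follows from the last inequality in (\ref{eq:props}).
\end{proof}

\subsection{Proof of the principal theorem of Section \ref{sec:adaptive}}

One more lemma is needed. It says that averaging $\theta_i^2$ within blocks almost preserves the ellipsoid.
It replaces the comparison with monotone oracles used in \cite{CT,YK}, and it is proved in Appendix \ref{app:B}.

\begin{lem}\label{lem:blocks}
We have $J=O(\log^2(1/\varepsilon))$ and, for every $\theta\in\Theta$,
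\[
\sum_{j=1}^J b_j\,\psi\bigl(\|\theta_{I_j}\|^2/b_j\bigr)\le(1+2\rho)^{2\alpha}L+\frac{b_1}2\log\frac vu .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:adaptive}]
The marginal densities of $H$ factor over the blocks. By (\ref{eq:risk}), the risk of $Q_H$ is therefore the sum of the block risks and the tail term.
Lemma \ref{lem:oracle} applies to blocks with $b_j\ge3$.
A block with $b_j\le2$ has a flat prior, so its risk is $(b_j/2)\log(v/u)\le\log(v/u)$.
For $\theta\in\Theta$, the tail term is at most $B(d+1)^{-2\alpha}/(2w)\le B\varepsilon^{4\alpha}/(2w)$.
Using Lemma \ref{lem:blocks} and $\log(v/u)\le v/w$, we obtain
\[
\sup_{\theta\in\Theta}R(\theta,Q_H)\le(1+2\rho)^{2\alpha}L+\frac vw\Bigl(J+\frac{b_1}2+\frac B2\,\varepsilon^{4\alpha-2}\Bigr).
\]
Since $v/w$ is bounded, (\ref{eq:Llarge}) and (\ref{eq:Nsob}) give $L\ge c\,(v/w)\,\varepsilon^{-2/(2\alpha+1)}$ for some $c>0$ and all small $\varepsilon$.
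The second term on the right, divided by $L$, is thus
\[
O\bigl(\varepsilon^{2/(2\alpha+1)}\log^2(1/\varepsilon)+\varepsilon^{8\alpha^2/(2\alpha+1)}\bigr)=o(\rho).
\]
So the maximum risk of $Q_H$ lies between $M$ and $(1+O(\rho))L$.
By Theorem \ref{thm:minimax} and (\ref{eq:Nsob}), $L=(1+o(\rho))M$.
\end{proof}

\section{Discussion and conclusions}\label{sec:conclusion}

We have reproved both principal theorems of \cite{YK} under weaker assumptions.
The main simplification is Lemma \ref{lem:exp}.
It applies directly to predictive distributions on $\R^\infty$, so no separate reduction to finite dimensions is needed.
It also removes the need for a complete class theorem, for an exponential tail bound, and for any estimate of the loss outside $\Theta$.

We have not optimized the exponents $2/3$ and $1/4$ in Lemma \ref{lem:additive} and Theorem \ref{thm:minimax}.
The proof of Lemma \ref{lem:exp} does not use the shape of $\Theta$, so it may be useful for other parameter spaces as well.

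\appendix
\section{Proofs of lemmas in Sections \ref{sec:risk} and \ref{sec:minimax}}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:risk}]
By additivity, the coordinates after the $d$-th contribute $\sum_{i>d}\theta_i^2/(2w)$. We may therefore work in $\R^d$.
With $z:=u(x/v+y/w)$, completing the square gives
\[
g_v(x-\theta)\,g_w(y-\theta)=g_u(z-\theta)\,g_{v+w}(y-x).
\]
Integrating against $\Pi$ gives $m_v(x)\,q_\Pi(y\mid x)=m_u(z)\,g_{v+w}(y-x)$. Hence
\[
\frac{g_w(y-\theta)}{q_\Pi(y\mid x)}=\frac{g_u(z-\theta)}{g_v(x-\theta)}\cdot\frac{m_v(x)}{m_u(z)} .
\]
Under $\theta$, the variable $u(X/v+Y/w)$ has law $\mathcal N(\theta,uI_d)$.
Taking logarithms and expectations proves (\ref{eq:risk}).

For $\Pi=G_t$,
\[
-\E\log m_s(\theta^{(d)}+\sqrt sZ)=\frac12\sum_{i\le d}\Bigl\{\log\bigl(2\pi(s+t_i)\bigr)+1+\frac{\theta_i^2-t_i}{s+t_i}\Bigr\}.
\]
Substituting this in (\ref{eq:risk}) and using $\psi'(0)=1/(2w)$ for $i>d$ proves (\ref{eq:tangent}).
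\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
For given $\lambda>0$, formula (\ref{eq:tstar}) is the positive solution of $\psi'(t)=\lambda a_i^2$ if $2w\lambda a_i^2<1$, and it is $0$ otherwise.
Since $a_i\to\infty$, the sum $\sum_i a_i^2t_i^*$ has finitely many nonzero terms, locally uniformly in $\lambda$.
It is continuous in $\lambda$, tends to $\infty$ as $\lambda\to0$, and decreases strictly until it reaches $0$.
So exactly one $\lambda$ makes it equal to $B$, and then $1\le T<\infty$.

We have $\psi'(t_i^*)=\lambda a_i^2$ for $i\le T$. For $i>T$, we have $t_i^*=0$ and $\psi'(0)\le\lambda a_i^2$.
Thus, if $s_i\ge0$ and $\sum_i a_i^2s_i\le B$, concavity gives
\[
\sum_i\psi(s_i)\le\sum_i\bigl\{\psi(t_i^*)+\psi'(t_i^*)(s_i-t_i^*)\bigr\}
\le L+\lambda\sum_i a_i^2(s_i-t_i^*)\le L,
\]
with equality throughout at $s=t^*$.
For $s_i=\theta_i^2$, the second sum is $R(\theta,Q_{G_{t^*}})$ by (\ref{eq:tangent}).
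This proves both equalities in (\ref{eq:var}).
\end{proof}

\section{Proof of the block lemma in Section \ref{sec:adaptive}}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
Let $n_j:=b_1+\cdots+b_j$. For $l<J$, we have $b_1(1+\rho)^{l-1}\le2b_l$.
Taking $l=J-1$ gives $(1+\rho)^{J-2}\le2d$, so $J=O(\log^2(1/\varepsilon))$.
Also, for $2\le j\le J$,
\[
b_j\le b_1(1+\rho)^{j-1}=b_1+\rho\sum_{l<j}b_1(1+\rho)^{l-1}\le b_1+2\rho\,n_{j-1}.
\]
Hence every $i\in I_j$ satisfies $1\le i-b_1\le(1+2\rho)n_{j-1}$.

Put $c:=(1+2\rho)^{-2\alpha}$.
For $j\ge2$ and $i\in I_j$, define $s_{i-b_1}:=c\,\|\theta_{I_j}\|^2/b_j$, and let all other $s_i$ be $0$. Then
\[
\sum_i i^{2\alpha}s_i\le\sum_{j\ge2}n_{j-1}^{2\alpha}\|\theta_{I_j}\|^2\le\sum_i i^{2\alpha}\theta_i^2\le B .
\]
By (\ref{eq:props}) and (\ref{eq:var}),
\[
c\sum_{j\ge2}b_j\,\psi\bigl(\|\theta_{I_j}\|^2/b_j\bigr)\le\sum_i\psi(s_i)\le L .
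\]
The term $j=1$ is at most $(b_1/2)\log(v/u)$ by (\ref{eq:props}).
\end{proof}

\end{document}
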